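\documentclass{llncs}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\G{\mathcal{G}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\eqdef{\triangleq}
\def\eps{\epsilon}
\def\lam{\lambda}
\def\hg{\hat{g}}
\def\hh{\hat{h}}
\def\hpi{\hat{\pi}}
\def\tg{\tilde{g}}

\begin{document}

\title{A short proof that progressive mixture rules have no fast
deviation inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Deviations of progressive mixture rules: a short proof}
\institute{}
\maketitle

\begin{abstract}
We study the problem of learning, from $n$ examples, to predict almost as
well as the best element of a finite set $\G$. Progressive indirect mixture
rules solve it with an expected excess risk of order $(\log|\G|)/n$.
Audibert showed that their deviations are much larger: for a set of two
functions and a suitable distribution, any such rule $\hg$ satisfies
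\[
R(\hg)\ge\min_{g\in\G}R(g)+c\sqrt{\frac{\log(e\eps^{-1})}{n}}
\]
with probability larger than some $\eps>0$, where $R$ is the risk.

This note gives a short proof of his theorem, for the same losses and the
same rules. The original proof estimates an excursion probability of a biased
random walk through a change of measure, the reflection principle and
Stirling's formula. All three become unnecessary once the endpoint of the
walk is fixed: the paths are then equally likely, and a cyclic shift shows
that there are enough of them. Where the original proof gives one
polynomially small $\eps$, ours gives every $\eps$ between $e^{-n}$ and a
negative power of $n$, with an explicit constant~$c$.
\end{abstract}

\section{Setup and notation}

The framework is that of \cite{Aud07a}. The training set consists of
independent pairs $Z_i=(X_i,Y_i)$, $1\le i\le n$, with common distribution $P$
on $\X\times\Y$. Given a loss $\ell:\Y\times\Y\to\R\cup\{+\infty\}$, a
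prediction function $g:\X\to\Y$ has \emph{risk}
\[
R(g)\eqdef\E_{(X,Y)\sim P}\,\ell[Y,g(X)].
\]
We write $\ell_y$ for the function $\ell(y,\cdot)$.

\medskip
\noindent{\bf Main assumptions.}
The set $\Y$ is an interval of $\R$ with more than one point, invariant under
$y\mapsto 2a-y$ for some $a\in\R$. The loss has the following properties.
\begin{itemize}
\item \emph{Uniform exp-concavity.} For some $\lam>0$ and every $y\in\Y$, the
set where $\ell_y$ is finite is an interval containing $a$, and
$e^{-\lam\ell_y}$ is concave on it.
\item \emph{Symmetry.} $\ell(y,y')=\ell(2a-y,2a-y')$ for all $y,y'\in\Y$.
\item \emph{Admissibility.} $\ell(y,2a-y')>\ell(y,y')$ whenever $y,y'>a$.
\item \emph{Good behavior at the center.} For $y>a$, the function $\ell_y$ is
of class $C^2$ near $a$, and $\ell_y'(a)<0$.
\end{itemize}
The first property makes every $\ell_y$ convex. The standard examples are the
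entropy loss and, on a bounded interval, the least square, exponential and
logit losses.

\medskip
\noindent{\bf Progressive indirect mixture rule.}
Fix a finite set $\G$ of prediction functions. For $i\ge0$ and $g\in\G$, put
\[
\Sigma_i(g)\eqdef\sum_{j=1}^i\ell[Y_j,g(X_j)],\qquad
\Phi_i\eqdef\sum_{g'\in\G}e^{-\lam\Sigma_i(g')},\qquad
\hpi_i(g)\eqdef\frac{e^{-\lam\Sigma_i(g)}}{\Phi_i}.
\]
A \emph{progressive indirect mixture rule} outputs
$\hg=\frac1{n+1}\sum_{i=0}^n\hh_i$, where $\hh_i$ is any prediction function,
built from $Z_1,\dots,Z_i$, such that
\begin{equation}\label{eq:mix}
\ell[y,\hh_i(x)]\le-\frac1\lam\log\E_{g\sim\hpi_i}\,e^{-\lam\ell[y,g(x)]}
\qquad\text{for all }(x,y)\in\X\times\Y.
\end{equation}
By exp-concavity, $\hh_i=\E_{g\sim\hpi_i}\,g$ is a possible choice. It defines
the \emph{progressive mixture rule}.

Progressive mixtures go back to Barron \cite{Bar87} and Catoni \cite{Cat97}.
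Condition \eqref{eq:mix} comes from Vovk's work on sequential prediction
\cite{Vov90}. All these rules satisfy
$\E R(\hg)\le\min_{\G}R+\frac{\log|\G|}{\lam(n+1)}$ (see \cite{Aud09}).
Their deviation suboptimality was discovered by Audibert \cite{Aud07a,Aud07b}.
His proof is the only one we know of, and recent papers such as
\cite{Hoe23,Hog26} refer to it. Lecu\'e and Mendelson \cite{Lec13} and Dai,
Rigollet and Zhang \cite{Dai12} proved related lower bounds for exponential
weights without the averaging over $i$. Those bounds concern the final weights
only, whereas here the whole sequence $\hpi_0,\dots,\hpi_n$ must be controlled.

\section{Deviation convergence rate}

The theorem below says that the deviations of progressive indirect mixture
rules are of order $1/\sqrt n$ in the worst case. Its first two assertions
form Theorem~3 of \cite{Aud07a}. The third one specifies the confidence levels
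at which the lower bound holds.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item[(i)] Assume that
$B\eqdef\sup_{y,y',y''\in\Y}[\ell(y,y')-\ell(y,y'')]$ is finite. For every
progressive indirect mixture rule and every $0<\eps<1$, with probability at
least $1-\eps$,
\[
R(\hg)\le\min_{g\in\G}R(g)+B\sqrt{\frac{2\log(\eps^{-1})}{n+1}}
+\frac{\log|\G|}{\lam(n+1)}.
\]
\item[(ii)] Let $y_1,u\in\Y$ be larger than $a$, with $\ell_{y_1}$ of class
$C^2$ on $[a;u]$, $\ell_{y_1}'(u)\le0$ and $\ell_{y_1}''(u)>0$. Put
$v\eqdef2a-u$ and $\delta\eqdef\ell(y_1,v)-\ell(y_1,u)$, and let $\G$ consist of
the constant functions $g_1\equiv u$ and $g_2\equiv v$.\footnote{As is
implicit in \cite{Aud07a}, $\delta$ is understood to be finite. Otherwise, as
soon as both outputs $y_1$ and $2a-y_1$ can occur, both functions have infinite
risk and the weights $\hpi_i$ need not be defined.}
There is $c>0$, depending only on $\ell$, $a$, $y_1$ and $u$, with the
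following property. For every large enough $n$, one can find $\eps>0$ and a
distribution with outputs in $\{y_1,2a-y_1\}$ under which every progressive
indirect mixture rule satisfies, with probability larger than $\eps$,
\[
R(\hg)-\min_{g\in\G}R(g)\ge c\sqrt{\frac{\log(e\eps^{-1})}{n}}.
\]
\item[(iii)] Suppose in (ii) that the right derivative of $\ell_{y_1}$ at $v$
is finite. Then one may take $c=\delta/6$ and any $\eps\in[e^{-n};n^{-A}]$,
where $A$ and the threshold on $n$ depend only on $\ell$, $\lam$, $a$, $y_1$
and $u$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof occupies Section~\ref{sec:proof}.
\end{proof}

The size of $\eps$ matters. An exponentially small $\eps$ in (ii) would be
compatible with a fast deviation bound $C\log(e\eps^{-1})/n$, while
$\eps=n^{-A}$ rules such a bound out. The proof in \cite{Aud07a} produces one
value of the latter form, and it uses the finiteness of $\ell_{y_1}'(v)$ to do
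so. Assertion (iii) therefore recovers this sharper conclusion as well. Its
hypothesis holds for the four losses mentioned above.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{Proof of the upper bound}

This is the usual online-to-batch argument \cite{Ces04}, also followed in
\cite{Aud07a}. The only change is that we apply concentration once, to
differences of losses. The two applications made in \cite{Aud07a} lead to the
probability $1-2\eps$.

Let $\tg$ minimize $R$ on $\G$. Any two risks differ by at most $B$, so we may
assume that all are finite. Draw one more independent pair $Z_{n+1}$ from $P$,
and set
\[
D_i\eqdef\ell[Y_{i+1},\hh_i(X_{i+1})]-\ell[Y_{i+1},\tg(X_{i+1})]\in[-B;B],
\qquad 0\le i\le n.
\]
By \eqref{eq:mix}, the first term of $D_i$ is at most
$\lam^{-1}\log(\Phi_i/\Phi_{i+1})$. Since $\Phi_0=|\G|$ and
$\Phi_{n+1}\ge e^{-\lam\Sigma_{n+1}(\tg)}$, summation gives
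$\sum_iD_i\le\lam^{-1}\log|\G|$.

The Hoeffding--Azuma inequality \cite{Hoe63,Azu67}, for $n+1$ adapted variables
with values in $[-B;B]$, states that with probability at least $1-\eps$,
\[
\sum_{i=0}^n\E(D_i\,|\,Z_1,\dots,Z_i)\le\sum_{i=0}^nD_i
+B\sqrt{2(n+1)\log(\eps^{-1})}.
\]
The left-hand side equals $\sum_i[R(\hh_i)-R(\tg)]$, which is at least
$(n+1)[R(\hg)-R(\tg)]$ by convexity. This proves (i).

\subsection{Proof of the lower bound}

We keep Audibert's distribution and his plan, which is to show that a long
excursion of the data holds $\hg$ near the worse of the two functions. The
main simplification is to prescribe where the excursion ends. Its probability
is then bounded by the cyclic shift familiar from the cycle lemma of Dvoretzky
and Motzkin \cite{Dvo47}. The analysis of the risk is also shorter, because a
one-sided bound on $\hg$ turns out to be enough.

Write $f\eqdef\ell_{y_1}$ and $y_2\eqdef2a-y_1$. Symmetry gives
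$\ell(y_2,t)=f(2a-t)$, and admissibility gives $\delta=f(v)-f(u)>0$. Since $f$
is convex and $f'(u)\le0$,
\begin{equation}\label{eq:mono}
f\text{ is non-increasing on }\{t\in\Y:t\le u\}.
\end{equation}

\subsubsection{The distribution of the data.}

Let $0<\gamma<1$, $p\eqdef(1+\gamma)/2$ and $q\eqdef(1-\gamma)/2$. Take $Y$
independent of $X$, equal to $y_1$ with probability $p$ and to $y_2$ with
probability $q$. Then $R(g)=\E\,r(g(X))$ for the convex function
\[
r(t)\eqdef pf(t)+qf(2a-t).
\]
As $r(v)-r(u)=\gamma\delta>0$, the better element of $\G$ is $g_1$.

Consider the walk $(S_i)$ that starts at $0$ and whose $i$-th step is $+1$ if
$Y_i=y_1$ and $-1$ if $Y_i=y_2$. We have
$\Sigma_i(g_2)-\Sigma_i(g_1)=\delta S_i$, hence
$\hpi_i(g_1)\le e^{\lam\delta S_i}$.

\subsubsection{An excursion event with a fixed endpoint.}

Let $\tau$ be the least integer that is at least $(\log n)/(\lam\delta)$ and has
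the same parity as $n$. For large $n$, we have $n=\tau+2m$ with $\tau,m\ge1$.
Define
\[
E\eqdef\big\{S_\tau=S_n=-\tau\ \text{ and }\ S_i\le-\tau
\text{ for all }\tau\le i\le n\big\}.
\]
On $E$, we have $\hpi_i(g_1)\le1/n$ for $\tau\le i\le n$, so that
\begin{equation}\label{eq:weights}
\sum_{i=0}^n\hpi_i(g_1)\le\tau+1.
\end{equation}

\subsubsection{Probability of the excursion event.}

Call a sequence of $m$ steps $+1$ and $m$ steps $-1$ \emph{balanced}, and
\emph{good} if in addition none of its partial sums is positive. The paths in
$E$ consist of $\tau$ steps $-1$ followed by a good sequence. Each of them has
probability $q^\tau(pq)^m$.

Take a balanced sequence with partial sums $\sigma_1,\dots,\sigma_{2m}$, cut it
after an index $k$ where $\sigma_k$ is maximal, and exchange the two pieces.
Since $\sigma_{2m}=0$, the new partial sums are the numbers
$\sigma_j-\sigma_k\le0$. So every balanced sequence is one of the $2m$ cyclic
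shifts of a good sequence. Moreover, $\binom{2m}{m}$ is the largest of $2m+1$
binomial coefficients whose sum is $4^m$. The number of good sequences is thus
at least $\frac1{2m}\binom{2m}{m}\ge4^m/n^2$. As $4pq=1-\gamma^2$, we get
\begin{equation}\label{eq:prob}
\P(E)\ge n^{-2}\,q^\tau\,(1-\gamma^2)^m.
\end{equation}

\subsubsection{Risk of the rule on the excursion event.}

By Jensen's inequality, the right-hand side of \eqref{eq:mix} is at most
$\E_{g\sim\hpi_i}\,\ell[y,g(x)]$. For $y=y_2$, this gives
$f(2a-\hh_i(x))\le f(u)+\delta\,\hpi_i(g_1)$. Average over $i$, using the
convexity of $f$ and \eqref{eq:weights}. On $E$, for every $x$,
\begin{equation}\label{eq:loss}
f(2a-\hg(x))<f(u)+\frac{\delta(\tau+1)}{n}.
\end{equation}
Let $s\eqdef2\sqrt{\frac{\delta(\tau+1)}{nf''(u)}}$. This number does not
depend on $\gamma$ and tends to $0$. For large $n$, we therefore have
$s\le u-a$, and Taylor's formula with $f'(u)\le0$ yields
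\begin{equation}\label{eq:taylor}
f(u-s)\ge f(u)+\frac{f''(u)}4\,s^2=f(u)+\frac{\delta(\tau+1)}{n}.
\end{equation}
In view of \eqref{eq:mono}, inequalities \eqref{eq:loss} and \eqref{eq:taylor}
force $2a-\hg(x)>u-s$, that is, $\hg(x)<v+s$.

Now let $t\in\Y$ with $t<v+s$. If $t\le v$, then $r(t)\ge r(v)$, because $r$ is
convex and $r(v)>r(u)$. If $t>v$, then \eqref{eq:mono} gives
\[
r(t)\ge pf(v+s)+qf(u)=r(v)-p\,[f(v)-f(v+s)].
\]
The bracket is nonnegative. Hence, on $E$,
\begin{equation}\label{eq:risk}
R(\hg)-R(g_1)\ge\gamma\delta-[f(v)-f(v+s)].
\end{equation}

\subsubsection{Choice of the parameter $\gamma$.}

Assume first that the right derivative of $f$ at $v$ is finite, and call it
$-L$. By convexity, the bracket in \eqref{eq:risk} is at most $Ls$. Since
$\tau=O(\log n)$, we can fix $A\ge1$ such that, for all large $n$,
\[
4^\tau n^2\le n^{A/2}\qquad\text{and}\qquad
Ls\le\frac\delta4\sqrt{\frac{A\log n}{n}}.
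\]
Given $\eps\in[e^{-n};n^{-A}]$, choose
$\gamma=\frac12\sqrt{\log(\eps^{-1})/n}\le\frac12$. Then $q\ge1/4$ and
$(1-\gamma^2)^m\ge e^{-2m\gamma^2}\ge\eps^{1/4}$, so \eqref{eq:prob} gives
\[
\P(E)\ge n^{-A/2}\eps^{1/4}\ge\eps^{3/4}>\eps.
\]
We also have $Ls\le\gamma\delta/2$ and $\log(\eps^{-1})\ge1$. So on $E$,
\eqref{eq:risk} gives
\[
R(\hg)-R(g_1)\ge\frac{\gamma\delta}2
=\frac\delta4\sqrt{\frac{\log(\eps^{-1})}{n}}
\ge\frac\delta6\sqrt{\frac{\log(e\eps^{-1})}{n}}.
\]
This proves (iii), and with it (ii) when the derivative is finite.

It remains to prove (ii) when the derivative is infinite. Put
$\kappa\eqdef f(a)-f(u)$. By \eqref{eq:mono} and \eqref{eq:taylor}, we have
$0<\kappa\le\delta$, and the bracket in \eqref{eq:risk} is at most
$f(v)-f(a)=\delta-\kappa$. With $\gamma=1-\kappa/(2\delta)$, the excess risk on
$E$ is thus at least $\kappa/2$. A single path of $E$ already has probability
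larger than $\eps\eqdef q^n$, and $\log(e\eps^{-1})\le n\log(e/q)$. So (ii)
holds with $c=\kappa/\big(2\sqrt{\log(e/q)}\,\big)$, where
$q=\kappa/(4\delta)$. \qed

\end{document}
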